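\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\map}{\operatorname{map}}
\newcommand{\CW}{\mathbf{CW}}
\newcommand{\PP}{\mathbf P}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}

\title[Cellularization with respect to non-nilpotent groups]
{Cellularization of classifying spaces with respect to non-nilpotent finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$ we describe the cellularization of $BG\pc$
with respect to $BK\pc$, where $K$ is a $p$-perfect finite group with
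abelian Sylow $p$-subgroups. All such $K$ are allowed when $p=2$; for odd
$p$ there is a further hypothesis. The main step shows that any space which
satisfies the Sullivan conjecture for $K$ satisfies it for $\Z/p$ after an
explicit number of loopings.
\end{abstract}

\maketitle

\section{Introduction}

Fix a pointed space $A$. In the homotopy theory of Dror Farjoun \cite{Far} and
Chach\'olski \cite{Cha}, each space $X$ has a best approximation
$\CW_AX\to X$ by a space built from $A$ through pointed homotopy colimits.
For classifying spaces of finite groups the natural problem has two variables:
given $K$ and $G$, how much of $BG\pc$ can be built from $BK\pc$?

For $K=\Z/p$ the answer was found by Flores and Foote \cite{FF}, following
\cite{Flo} and \cite{FS}. When $G$ is generated by elements of order $p$, the
cellularization is the fiber of a map $BG\pc\to B\Gamma\pc$, where $\Gamma$ is
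determined by a strongly closed subgroup of $G$. Later work has enlarged the
class of targets to compact Lie groups, fusion systems and $p$-local compact
groups (\cite{CF}, \cite{CCG}, \cite{CFG}). In these computations the building
block remains the classifying space of a $p$-group, and we know of no
computation valid for all $G$ in which $K$ is $p$-perfect of order divisible
by $p$, even for $K=\Sigma_3$ and $p=3$.

There is a specific obstacle. The cellularization is the fiber of a map to a
space $Y$ about which one knows little more than that
$\map_*(BK\pc,\Omega Y)$ is contractible. The tools that analyze maps from
$BG$ to $Y$ need the same information about $B\Z/p$. It is easy to pass from
$\Z/p$ to $K$, since $BK\pc$ is assembled from $p$-subgroups. What is needed is the
opposite implication, for spaces $Y$ subject to no finiteness condition. Our
first result supplies it for the following groups.

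Let $S$ be a Sylow $p$-subgroup of $K$ and put $W=N_K(S)/C_K(S)$. Call $K$
\emph{admissible at $p$} if $S$ is abelian and nontrivial, and one of these
conditions holds:
\begin{itemize}
\item[(a)] $|W|$ is prime to $p-1$;
\item[(b)] $p$ is odd, $S$ is elementary abelian, and $H^*(K;\F_p)$ has a
non-nilpotent element of positive degree at most $p+1$.
\end{itemize}
Condition (a) is automatic for $p=2$. For odd $p$ and elementary abelian $S$,
condition (b) holds whenever $|W|\le (p+1)/2$, and whenever $W$ preserves a
nonzero quadratic form. For instance, $A_5$ is admissible at $2$, $3$ and $5$.

\bigskip
\noindent{\bf Theorem A.} {\it Let $K$ be admissible at $p$, and let $c$ be
the least positive integer with $H_c(K;\F_p)\ne0$. Then for every pointed space $Y$,
$$
\map_*(BK\pc,\Omega Y)\simeq *
\quad\Longleftrightarrow\quad
\map_*(B\Z/p,\Omega^cY)\simeq * .
$$
Equivalently, $\PP_{\Sigma BK\pc}\simeq\PP_{\Sigma^cB\Z/p}$.}
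\bigskip

Now suppose that $K$ is also $p$-perfect, so that $BK\pc$ is simply connected.
Replacing $BG\pc$ by its universal cover $BO^p(G)\pc$ does not change its
cellularization, so we lose nothing by taking $G$ to be $p$-perfect too. Let $T$
be a Sylow $p$-subgroup of $G$. A homomorphism $\rho:S\to T$ is \emph{fusion
preserving} if $\rho\circ w$ is $G$-conjugate to $\rho$ for each $w\in W$.

\bigskip
\noindent{\bf Theorem B.} {\it Let $K$ and $G$ be $p$-perfect finite groups,
with $K$ admissible at $p$. Let $Q$ be the smallest strongly closed subgroup of
$T$ containing the images of all fusion preserving homomorphisms $S\to T$, and
let $F$ be the homotopy fiber of the map
$$
\alpha:BG\pc\longrightarrow B(N_G(Q)/Q)\pc
$$
of Proposition~\ref{quotient}. Then $\CW_{BK\pc}(BG\pc)$ is the homotopy fiber of
$$
F\langle c-1\rangle\longrightarrow K(\pi_c(F)/H,\,c),
$$
where $F\langle c-1\rangle$ is the $(c-1)$-connected cover of $F$ and $H$ is
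generated by the images of $\pi_c(BK\pc)$ under all maps $BK\pc\to F$.}
\bigskip

Thus above degree $c$ the answer is again governed by one strongly closed
subgroup. Corollary~\ref{criterion} deduces exactly when $BG\pc$ is
$BK\pc$-cellular.

We indicate how Theorem A is proved. The transfer cannot be used, since it
exists only after infinitely many suspensions. In case (a), highest weight theory
shows that a suspended smash power of the classifying space of a cyclic group splits off a
space built from $BK\pc$. Case (b) requires a different mechanism. We work
modulo the spaces having a suspension killed by $BK\pc$, and suppose that $B\Z/p$
survives. The action of $\Z/p$ on $B\Z/p\times B\Z/p$ by shearing then produces
a one-dimensional class on $B\Z/p$ with coefficients in a nonzero commutative ring
spectrum. Power operations turn it into a class that detects a summand of
$B\Z/p$ already known to vanish.

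These results fall short of a solution for all finite groups $K$. The first
cases left open are listed at the end of the paper.

The paper is arranged as follows. Section~2 recalls what we need about
nullification. Section~3 constructs $\alpha$ and proves its universal property.
Theorem A is proved in Section~4 and Theorem B in Section~5. Section~6 gives examples.

\subsection{Definitions}
Let $A$ be connected. A connected space $Y$ is \emph{$A$-null} if
$\map_*(A,Y)\simeq*$, and $X\to\PP_AX$ is the universal map to an $A$-null
space. We say that $A$ \emph{kills} $X$ if $\PP_AX\simeq*$. A space is
\emph{$A$-cellular} if it is an iterated pointed homotopy colimit of copies of
$A$. The map $\CW_AX\to X$ is characterized by having $A$-cellular source and
inducing an equivalence on $\map_*(A,-)$. A \emph{GEM} is a weak product of
abelian Eilenberg--Mac Lane spaces.

A subgroup $Q\le T$ is \emph{strongly closed} if it contains each element of $T$
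that is $G$-conjugate into $Q$. A group is \emph{$p$-perfect} if it has no
quotient of order $p$.

\subsection{Specific notation}
We write $B=B\Z/p$, and in Sections 4 and 5 we write $A=BK\pc$. By Burnside's
fusion theorem, $BK\pc\simeq B(S\rtimes W)\pc$. A space has \emph{finite $p$-type}
if all its reduced integral homology groups are finite $p$-groups; the
$p$-completed classifying space of a finite group is an example. For a pointed
$P$-space $Z$ we put $Z_{hP}=EP_+\wedge_PZ$.

\section{Previous results}

The spaces killed by $A$ are closed under pointed homotopy colimits, retracts,
smash products with arbitrary spaces, and extensions by cofibrations or by
fibrations. They include the infinite symmetric product $SP^\infty A$. If $A$
kills $X$, then $\Sigma A$ kills $\Sigma X$ and every $A$-null space is $X$-null.
See \cite{Far} for these facts. We also need two deeper theorems.

\begin{theorem}[{\cite[20.3]{Cha}}]\label{cha}
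Let $C$ be the homotopy cofiber of the evaluation $\bigvee_{[A,X]_*}A\to X$. Then
$\CW_AX$ is the homotopy fiber of $X\to\PP_{\Sigma A}C$.
\end{theorem}

\begin{theorem}[\cite{Bou}, \cite{DS}]\label{gem}
For connected spaces $Z$ and $X$, the homotopy fiber of
$\PP_{\Sigma^2Z}X\to\PP_{\Sigma Z}X$ is a GEM.
\end{theorem}

The next two lemmas are special cases of results of Bousfield \cite{Bou}. We
include the short proofs.

\begin{lemma}\label{em}
If $A$ is connected and $H_n(A;\Z)$ is a nonzero finite $p$-group, then $A$ kills
every $(n-1)$-connected GEM with $p$-torsion homotopy groups.
\end{lemma}

\begin{proof}
Some $K(\Z/p^s,n)$ with $s\geq1$ is a retract of $SP^\infty A$. A simplicial resolution of
$\Z/p$ by finitely generated free $\Z/p^s$-modules shows that $A$ kills
$K(\Z/p,n)$. Fibrations and filtered colimits give $K(\pi,n)$ for all $p$-torsion
$\pi$, and the bar construction gives $K(\pi,m)$ for $m\ge n$. Finally pass to
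weak products.
\end{proof}

\begin{lemma}\label{desusp}
Suppose that $Z$ is connected, of finite $p$-type, and that $\Sigma Z$ is
$n$-connected with $n\geq1$. If $A$ kills some suspension of $Z$ and all $n$-connected
$p$-torsion GEMs, then $A$ kills $\Sigma Z$.
\end{lemma}

\begin{proof}
Put $Y_j=\PP_{\Sigma^jZ}(\Sigma Z)$ for $j\ge1$, so that $Y_1\simeq*$. The space
$Y_j$ arises from $\Sigma Z$ by attaching cones on suspensions of $Z$. Hence it is
$n$-connected with $p$-torsion homotopy, and $\pi_{n+1}\Sigma Z\to\pi_{n+1}Y_j$ is
onto. By Theorem~\ref{gem} the fiber of $Y_{j+1}\to Y_j$ is an $n$-connected
$p$-torsion GEM, so $A$ kills every $Y_j$. If $A$ kills $\Sigma^jZ$, then
$\PP_A\Sigma Z\simeq\PP_AY_j\simeq*$.
\end{proof}

\section{Maps from classifying spaces and strongly closed subgroups}

In this section $Y$ is a simply connected, $p$-complete, $\Sigma B$-null space. By
Miller's theorem \cite{Mil}, the $p$-completed classifying space of a $p$-perfect
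finite group is such a space (see \cite[Remark 3.6]{FF}). We use the following
facts, in which $P$ is a finite $p$-group.

\begin{itemize}
\item[(M1)] If $P_0\trianglelefteq P$, then $\map(B(P/P_0),Y)\to\map(BP,Y)$ is an
equivalence onto the components of the maps that are null on $BP_0$
\cite[Proposition 3.5]{Dwy}.
\item[(M2)] A map $BG\to Y$ is null if it is null on $BT$ \cite[Theorem 1.4]{Dwy}.
\item[(M3)] A map $BP\to Y$ is null if it is null on $B\langle x\rangle$ for all
$x$ in a generating set of $P$ \cite[Proposition 3.8]{FF}.
\item[(M4)] The components of $\map(BP,BG\pc)$ correspond to the conjugacy classes
of homomorphisms $\rho:P\to G$, and the component of $\rho$ is $BC_G(\rho P)\pc$
\cite[Proposition 2.1]{BL}.
\end{itemize}

Following Notbohm \cite{Not}, define the \emph{kernel} of $f:BG\pc\to Y$ to be the
set of $x\in T$ such that $f$ is null on $B\langle x\rangle$. By (M3) it is a
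subgroup on whose classifying space $f$ is null. It is clearly strongly closed.

The map in the next proposition was constructed in \cite[Theorem 4.3]{FF} for one
particular strongly closed subgroup, using the classification of such subgroups. We need
it for all of them, and obtain it from the higher limit techniques of
Jackowski, McClure and Oliver \cite{JMO}.

\begin{proposition}\label{quotient}
Let $Q\le T$ be strongly closed and put $\Gamma=N_G(Q)/Q$. There is a map
$\alpha:BG\pc\to B\Gamma\pc$, induced on $BT$ by the projection $T\to T/Q$, such
that
$$
\alpha^*:[B\Gamma\pc,Y]\longrightarrow[BG\pc,Y]
$$
is injective, with image the classes that are null on $BQ$. If $G$ is
$p$-perfect, so is $\Gamma$.
\end{proposition}

\begin{proof}
For a $p$-subgroup $P\le G$, let $Q_P$ be the set of its elements that are
conjugate into $Q$. If $P\le T$ this is $P\cap Q$, so it is always a normal subgroup of
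$P$. Let $\OO$ be the category of orbits $G/P$ with $P$ a $p$-subgroup. Let
$D(G/P)$ be the nerve of the groupoid whose objects are the points of $G/P$, and
whose morphisms $x\to x'$ are the cosets $gQ_{G_x}$ with $gx=x'$. Then $D$ is a
functor on $\OO$, and the natural map $EG\times_GG/P\to D(G/P)$ is a model for
$BP\to B(P/Q_P)$. We obtain maps
\begin{equation}\label{span}
BG\longleftarrow\operatorname{hocolim}_{\OO}(EG\times_GG/P)
\longrightarrow\operatorname{hocolim}_{\OO}D,
\end{equation}
of which the first is a mod $p$ equivalence.

Let $\OO'$ be the full subcategory on which $P$ contains a conjugate of $Q$. If
$Q\le P$ then $Q_P=Q$. It follows that $\OO'$ is equivalent to the $p$-orbit
category of $\Gamma$, with $D$ corresponding to the Borel construction for
$\Gamma$. So $\operatorname{hocolim}_{\OO'}D$ is mod $p$ equivalent to $B\Gamma$.

We claim that $\operatorname{hocolim}_{\OO'}D\to\operatorname{hocolim}_{\OO}D$ is a
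mod $p$ equivalence. Use the Bousfield--Kan spectral sequence, and filter the
functor $H^j(D(-);\F_p)$ by functors concentrated on single orbit types. As
$\OO'$ is closed under passage to overgroups, it is enough to show that those
concentrated on an orbit $G/P\notin\OO'$ have vanishing higher limits in all degrees.
These limits are the groups $\Lambda^*(N_G(P)/P;H^j(P/Q_P;\F_p))$ of \cite{JMO},
and they vanish if an element of order $p$ in $N_G(P)/P$ acts trivially on the
coefficients \cite[5.4 and 6.1]{JMO}. We may take $P\le T$. Then $P<PQ$, so
$N_Q(P)\not\le P$, while $[N_Q(P),P]\le P\cap Q$. This provides the required element.

Completing (\ref{span}) now defines $\alpha$, and the orbit $G/T$ gives its
restriction to $BT$. By (M1), the map induced by $\alpha$ on $\map(-,Y)$ is a
homotopy limit of inclusions of components. It is therefore the inclusion of the
components that are null on every $BQ_P$, that is, on $BQ$. Finally, $\alpha$ is
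injective on $H^1(-;\F_p)$, as one sees by restricting to $BT$.
\end{proof}

\section{The spaces killed by $BK\pc$}

Let $K$ be admissible and $A=BK\pc$. The main task is to show that $A$ kills
\emph{some} suspension of $B$.

\subsection{Working up to finite suspension}
Let $\SW$ be the Spanier--Whitehead category of countable pointed CW complexes.
This is a stable symmetric monoidal $\infty$-category, whose objects are formal
desuspensions of spaces and whose groups of morphisms are
$\operatorname{colim}_k[\Sigma^kZ,\Sigma^kZ']_*$. The complexes are not assumed
finite, so $\SW$ is not a full subcategory of spectra.

Between objects of finite $p$-type the morphism groups are $\Z_p$-modules,
composition is bilinear, and mod $p$ homology isomorphisms are invertible.
Idempotents split by means of telescopes. In particular, if $W$ acts on a finite
abelian $p$-group $V$, then $B(V\rtimes W)\pc$ is the summand of $BV$ belonging to the idempotent
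$|W|^{-1}\sum_w[w]$. Here and below $[\phi]$ is the map induced by a homomorphism
$\phi$.

Let $\I\subset\SW$ consist of the objects having a suspension that is a space
killed by $A$; compare the stable classes of \cite{Bou}. It is a thick tensor
ideal. So is its radical
$$
\J=\{Z: Z^{\wedge n}\in\I\text{ for some }n\geq1\},
$$
being the intersection of the primes that contain $\I$ \cite[Lemma 4.2]{Bal}. These ideals have two further
properties, both of which come from infinite colimits.

\begin{lemma}\label{orbits}
If a finite group $P$ acts on a pointed space $Z\in\J$, then $Z_{hP}\in\J$.
\end{lemma}

\begin{proof}
Suppose that $A$ kills $\Sigma^kZ^{\wedge n}$. Then it kills the pointed homotopy
colimit $(\Sigma^kZ^{\wedge n})_{hP^n}=\Sigma^k(Z_{hP})^{\wedge n}$.
\end{proof}

The second is proved by delooping, in the spirit of the use of $K(\Z/p,2)$ by
Gaudens and Schwartz \cite{GS}.

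\begin{lemma}\label{radical}
Let $R=\Z/p^r$ with $r\geq1$. If $BR\in\J$, then $B\in\I$.
\end{lemma}

\begin{proof}
Let $j\geq1$ be least with $(BR)^{\wedge j}\in\I$. Suppose that $j\ge2$, and put
$M=(BR)^{\wedge(j-2)}$. We show by induction on $n$ that
$$
M\wedge\Sigma^{n-1}BR\longrightarrow M\wedge K(R,n)
$$
has its cofiber in $\I$. Assume this for $n$, and let $L=K(R,n)$. Then
$M\wedge L\wedge L\in\I$, so $A$ kills $\Sigma^kM\wedge L\wedge L$ for some $k$.
The bar filtration of $BL/\Sigma L$ has quotients $\Sigma^iL^{\wedge i}$ with
$i\ge2$. Hence $A$ kills $\Sigma^kM\wedge(BL/\Sigma L)$, which completes the
induction.

For large $n$ the space $K(R,n)$ lies in $\I$ by Lemma~\ref{em}. Thus
$M\wedge BR\in\I$, contrary to the choice of $j$. So $BR\in\I$, and $BR$ kills $B$
by Lemma~\ref{em}.
\end{proof}

\subsection{Automizers of order prime to $p-1$}

\begin{proposition}\label{casea}
If $K$ satisfies {\rm(a)}, then $B\in\I$.
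\end{proposition}

\begin{proof}
By coprime action, $S$ is a direct product of $W$-invariant homocyclic subgroups.
Let $V\cong R^n$ be a nontrivial one, with $R=\Z/p^r$. Then $B(V\rtimes W)\pc$ is a retract of
$A$. Put $\overline V=V\otimes\overline\F_p$, and let $\overline W$ be the image of
$W$ in $GL_n(\F_p)$. By (a), the group $\overline W$ lies in $SL_n(\F_p)$ and
contains no nontrivial scalar. So the Brauer character of $\overline V$ has
absolute value less than $n$ away from the identity, and we can choose $k\geq1$ such that
$\overline V^{\otimes k}$ contains every simple $\overline W$-module. Set
$$
h=p+p^2+\dots+p^k,\qquad N=nh^2,\qquad m=n+N .
$$

Write $R^m=V\oplus R^N$, and let $\Lambda=\F_p[M_m(R)]$ be the algebra of the
multiplicative monoid of matrices. Let $\pi_i$ be the projection that annihilates just the $i$th
coordinate of $R^N$. Consider the idempotents
$$
\eta=\frac1{|W|}\sum_{w\in W}[w\oplus1]-[0\oplus1],
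\qquad
e=[0\oplus1]\prod_{i=1}^N(1-[\pi_i]).
$$
On $\widetilde H_*(BR^m;\F_p)$ they act as the projections onto the homology of the
summands $B(V\rtimes W)\pc\wedge(BR^N)_+$ and $(BR)^{\wedge N}$, respectively. The first
summand lies in $\I$. We shall prove that $e\in\Lambda\eta\Lambda$. Then some
self-map of $(BR)^{\wedge N}$ in $\SW$ induces the identity in homology and factors through an object
of $\I$. Thus $(BR)^{\wedge N}\in\I$, and Lemma~\ref{radical} applies.

Suppose that $e\notin\Lambda\eta\Lambda$. Then there is a simple $\Lambda$-module
$L$ with $\eta L=0$ and $eL\ne0$. The kernel of $\Lambda\to\F_p[M_m(\F_p)]$ is
nilpotent. Indeed, view the regular module as the group algebra of the additive
group $M_m(R)$. Its augmentation filtration is finite and invariant, and the action on the
associated graded algebra depends only on the action on the generating space $M_m(R)/p$. So $L$ is a
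simple $\F_p[M_m(\F_p)]$-module. By \cite[\S6]{HK} it is, after extension of scalars, the simple
polynomial module $L(\lambda)$ for a highest weight $\lambda$ with
$0\le\lambda_i-\lambda_{i+1}<p$ for all $i$, where $\lambda_{m+1}=0$.

Since $eL\ne0$, some weight of $L$ has exactly $N$ positive coordinates. Hence
$\sum\lambda_i\ge N$, and at least $n$ entries of $\lambda$ are zero. Let $L^+$ be
the sum of the weight spaces whose first $n$ coordinates are not all zero. The
equation $\eta L=0$ says that $(L^+)^W=0$.

Let $\mu\ne0$ consist of any $n$ entries of $\lambda$, in decreasing order, and let
$\nu$ consist of the others. The weight spaces of $L$ whose last $N$ coordinates
are $\nu$ form a $GL_n$-submodule of $L^+$ with $\mu$ as a weight. A dominant weight
$\mu'>\mu$ cannot occur in it, since $(\mu',\nu)$ would have greater Euclidean
length than $\lambda$. So $L(\mu)$ is a composition factor of $L^+$. As $|W|$ is prime to $p$, we
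reach a contradiction once we find $\mu$ with $L(\mu)^W\ne0$.

If $\lambda_1<h$, then the inequality $\sum\lambda_i\ge nh^2$ forces some $j>0$ to
occur $n$ times in $\lambda$. Take $\mu=(j,\dots,j)$; then $L(\mu)=\det^j$ is trivial
on $W$. If $\lambda_1\ge h$, then some entry equals $h+j$ with $0\le j<p$. Take
$\mu=(h+j,0,\dots,0)$. By Steinberg's tensor product theorem, $L(\mu)$ restricts to
$GL_n(\F_p)$ as $\mathrm{Sym}^j\overline V\otimes\overline V^{\otimes k}$. This has nonzero
$W$-invariants by the choice of $k$.
\end{proof}

\subsection{The shearing argument}
From now until the proof of Theorem A, let $p$ be odd. Write $\hat a\in\Z_p$ for the
Teichm\"uller lift of $a\in\F_p^\times$. The idempotents
$e_j=\frac1{p-1}\sum_a\hat a^{-j}[a]$ give the classical splitting
$$
B\simeq B_1\oplus\dots\oplus B_{p-1}\qquad\text{in }\SW
$$
(see \cite{HK}). The map $[a]$ acts on $B_j$ as $\hat a^j$. The mod $p$ homology of
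$B_j$ lies in the degrees $2i-1$ and $2i$ with $i>0$ and $i\equiv j\pmod{p-1}$.

We need a strictly natural form of this construction. For a pointed
$\F_p^\times$-space $Z$, replace the coefficients of $e_j$ by positive integers
congruent to them mod $p$, form the resulting sum of self-maps of $\Sigma Z$, and
let $Z_{(j)}$ be its telescope. This functor preserves cofiber sequences. For $Z$
of finite $p$-type, $Z_{(j)}$ represents $\Sigma e_jZ$.

\begin{lemma}\label{retracts}
\begin{itemize}
\item[(1)] If $i,j\ge1$ and $i+j\le p-1$, then $B_{i+j}$ is a retract of $B_i\wedge B_j$.
\item[(2)] If $K$ satisfies {\rm(b)}, then $B_d$ is a retract of $A$ in $\SW$ for some
$d\le(p+1)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Compose the diagonal $B\to B\wedge B$, the idempotent $e_i\wedge e_j$, and the
Hopf construction $B\wedge B\to B$ on the addition of $B$. On the homology of $B_{i+j}$ the result is
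multiplication by
$$
\sum_{a,b\in\F_p^\times}a^{-i}b^{-j}\bigl((a+b)^{i+j}-a^{i+j}-b^{i+j}\bigr)
=\binom{i+j}{i}\ne0 .
$$

(2) Since $H^*(K;\F_p)=H^*(S;\F_p)^W$, there is a nonzero $W$-invariant homogeneous
polynomial $f$ on $S$ of degree $d$, with $1\le d\le(p+1)/2\le p-1$. As $d<p$, we can
choose $v\in S$ with $f(v)\ne0$, and we can write $f=\sum n_\phi\phi^d$ with
$n_\phi\in\Z$ and linear forms $\phi$. Consider
$$
B\xrightarrow{[v]}BS\longrightarrow A\longrightarrow BS\xrightarrow{\sum n_\phi[\phi]}B,
$$
where the two middle maps compose to the average over $W$. On the homology of $B_d$
this is multiplication by $|W|^{-1}\sum_wf(wv)=f(v)$.
\end{proof}

\begin{proposition}\label{caseb}
If $K$ satisfies {\rm(b)}, then $B\in\I$.
\end{proposition}

\begin{proof}
By Lemma~\ref{radical} it suffices to show that $B\in\J$. Suppose not. Let $\ell$
be the largest index with $B_\ell\notin\J$, and put $\omega=B_\ell$. By
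Lemma~\ref{retracts} we have $B_j\in\J$ for all $j\ge(p+1)/2$, so
$$
2\ell\le p-1 .
$$
Let $\T=\SW/\J$ be the Verdier quotient, which is again a stable symmetric monoidal
$\infty$-category \cite[Theorem I.3.6]{NS}. Let $\varepsilon:S^1\to B$ be the
bottom cell.

\medskip
\noindent{\it Step 1. There is a map $u:B\wedge\omega\to S^1\wedge\omega$ in $\T$
with $u\circ(\varepsilon\wedge1)=1$.}

Take for $B$ a topological $\F_p$-vector space. Let $P=\Z/p$ act on $B\times B$ by
$$
y\cdot(z,x)=(z+yx,\,x).
$$
This commutes with the diagonal action of $\F_p^\times$. The maps $z\mapsto(z,0)$
and $(z,x)\mapsto x$ are $P$-equivariant for the trivial action on $B$, and their
composite is constant. Let $U$ be the mapping cone of the first, and $q:U\to B$ the map
induced by the second. With $X=B_{(1)}$ we obtain a cofiber sequence and a map of
pointed $P$-spaces,
$$
X\longrightarrow(B\times B)_{(1)}\longrightarrow U_{(1)}\xrightarrow{\ \delta\ }\Sigma X,
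\qquad q:U_{(1)}\longrightarrow X,
$$
where $P$ acts trivially on $X$.

If we forget the $P$-action, then $q$ has a section, induced by $x\mapsto(0,x)$, with cofiber
$$
(B\wedge B)_{(1)}\simeq\bigoplus_{i+j=p}\Sigma B_i\wedge B_j .
$$
In each term one of the indices exceeds $\ell$, so the cofiber of $q$ lies in $\J$. By
Lemma~\ref{orbits}, the map $q_{hP}:(U_{(1)})_{hP}\to B_+\wedge X$ is invertible in
$\T$. Composing its inverse with $\delta_{hP}$ and with the projection
$B_+\wedge\Sigma X\to\Sigma X$ gives
$$
u_X:B_+\wedge X\longrightarrow\Sigma X .
$$

To compute $u_X$ on $S^1_+\wedge X$, restrict the action along $\Z\to P$. Homotopy
orbits for $\Z$ are finite colimits, so they may be formed in $\T$. There
$X\to(B\times B)_{(1)}\to X$ is a cofiber sequence of objects with an automorphism,
which is the identity at both ends. The restriction of $u_X$ is the class of this
extension in
$$
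[S^1_+\wedge X,\Sigma X]_\T=[X,\Sigma X]_\T\oplus[X,X]_\T .
$$
Its first component is zero, because the underlying sequence splits. Its second component is,
up to sign, the off-diagonal entry of the automorphism of
$(B\times B)_{(1)}\simeq X\oplus X$. That entry is induced by
$x\mapsto(0,x)\mapsto(x,x)\mapsto x$, the last map being the first projection. So
it is the identity.

Thus $\varepsilon\wedge1_X$ has a left inverse in $\T$. By Lemma~\ref{retracts}(1),
$\omega$ is a retract of a smash multiple of $X\simeq\Sigma B_1$. Hence
$\varepsilon\wedge1_\omega$ has a left inverse as well.

\medskip
\noindent{\it Step 2. The cyclic permutation of $\omega\wedge\omega\wedge\omega$ is
homotopic to the identity in $\T$.}

The group $GL_2(\F_p)$ acts on the summand $M=e_{2\ell}(B\times B)$. This summand is
the sum of two copies of $B_{2\ell}$ and of the $B_i\wedge B_j$ with
$i+j\equiv2\ell\pmod{p-1}$. Because $2\ell\le p-1$, the only term not in $\J$ is
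$\omega\wedge\omega$. So in $\T$ we have $M\simeq\omega\wedge\omega$, and
$\operatorname{diag}(a,b)$ acts as the scalar $(\hat a\hat b)^\ell$. The commutator of
a diagonal matrix with any other matrix therefore acts trivially. Since $p$ is odd,
these commutators include all elementary matrices, and so generate $SL_2(\F_p)$. It follows that the
interchange of the two factors acts as $(-1)^\ell$. The cyclic permutation is a product
of two interchanges.

\med\medskip
\noindent{\it Step 3. A commutative ring spectrum.}

By Step 2 and Robalo's form of a criterion of Voevodsky \cite[Corollary 2.22]{Rob},
the symmetric monoidal category $\mathcal C=\operatorname{Ind}(\T)[\omega^{-1}]$ is
the colimit of $\operatorname{Ind}(\T)$ under repeated smashing with $\omega$. So the
endomorphisms of its unit form an $E_\infty$-ring spectrum $E$ with
$$
\pi_0E=\operatorname{colim}_n[\omega^{\wedge n},\omega^{\wedge n}]_\T .
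$$
As $\J$ is radical and $\omega\notin\J$, we have $E\ne0$. In $\mathcal C$ the map
$\varepsilon$ has a left inverse $u:B\to S^1$, while $p\varepsilon=0$. Thus $p=0$ in $\pi_0E$.
By Steinberger's theorem \cite[III.4.1]{BMMS}, $E$ is a wedge of suspensions of
$H\F_p$. In particular
$$
\overline E=H\F_p\wedge E\ne0 .
$$

For a countable complex $Z$, let $E(Z)$ be the spectrum of maps in $\mathcal C$ from
$Z_+$ to the unit, and put $\overline E(Z)=H\F_p\wedge E(Z)$. The diagonal of $Z$ makes
$\overline E(Z)$ an $E_\infty$-algebra over $H\F_p$, naturally in $Z$. The reduced version of
$\overline E(-)$ is an exact functor on $\SW$ that vanishes on $\J$. For finite $Z$ there is
an equivalence of $E_\infty$-algebras
$\overline E(Z)\simeq C^*(Z;\F_p)\otimes_{\F_p}\overline E$. We use cohomological
grading, and regard $u$ as a reduced class in $\overline E^1(B)$.

\medskip
\noindent{\it Step 4. The contradiction.}

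The cohomology of an $E_\infty$-algebra over $H\F_p$ has natural operations $P^s$ and
$\beta P^s$, $s\in\Z$, satisfying the Cartan formula \cite{May}. One has
$\beta P^s(a)=0$ when $2s\ge|a|$. On the cochains of a space they are the Steenrod
operations, up to sign: they vanish for $s<0$, and $\beta P^0$ is the Bockstein. Put
$$
t=\beta P^0(u)\in\overline E^2(B).
$$
Let $Z\subset B$ be the lens space of dimension $2p+1$, with cohomology generated by
$x$ and $y=\beta x$. By Step 1,
$$
u|_Z=x\otimes1+y\otimes a+\cdots,\qquad a\in\overline E^{-1},
$$
where the dots stand for terms whose first factor has degree at least $3$. Since
$\beta P^0(a)=0$, the Cartan formula gives
$$
t|_Z=\pm\,y\otimes1+\cdots
$$
with the same convention. Hence $(ut^\ell)|_Z$ is $\pm\,xy^\ell\otimes1$ plus terms whose
first factor has degree greater than $2\ell+1$.

The bottom cell of $B_{\ell+1}$ gives a map $\sigma:S^{2\ell+1}\to B_{\ell+1}\to B$ in
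$\SW$ with $\sigma^*(xy^\ell)\ne0$. It factors through $Z$, so $\sigma^*(ut^\ell)$ is a
unit in $\pi_0\overline E$. But $B_{\ell+1}\in\J$, so $\sigma^*(ut^\ell)=0$. This
contradicts $\overline E\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Propositions~\ref{casea} and \ref{caseb}, $\Sigma A$ kills some suspension of $B$.
Conversely, $B$ kills $BS$ and $A$ is a retract of $BS$ in $\SW$, so $\Sigma^cB$ kills
some suspension of $A$. Both $\Sigma A$ and $\Sigma^cB$ are $c$-connected, and the
integral homology of each in degree $c+1$ is a nonzero finite $p$-group. By Lemmas~\ref{em} and
\ref{desusp}, each kills the other. They therefore have the same null spaces, and the
statement follows by adjunction.
\end{proof}

\section{Describing the $BK\pc$-cellularization of $BG\pc$}

We keep the hypotheses of Theorem B, and write $X=BG\pc$ and $\Gamma=N_G(Q)/Q$. Let $C$ be
the cofiber of $\bigvee_{[A,X]_*}A\to X$. First we relate $Q$ to maps from $A$.

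\begin{lemma}\label{extend}
For $\rho:S\to T$, the map $BS\to X$ induced by $\rho$ extends over $A$ if and only if
$\rho$ is fusion preserving.
\end{lemma}

\begin{proof}
Maps $A\to X$ correspond to sections of a fibration over $BW$ with fiber $\map(BS,X)$.
By (M4), the component of $\rho$ is $W$-invariant exactly when $\rho$ is fusion
preserving, and its homotopy groups are finite $p$-groups. Since $|W|$ is prime to $p$,
an invariant component carries a section, by the Schur--Zassenhaus theorem and
obstruction theory.
\end{proof}

The next argument follows the pattern of \cite[Theorem 4.3]{FF}.

\begin{proposition}\label{base}
Every composite $A\to X\xrightarrow{\alpha}B\Gamma\pc$ is null, and the map
$X\to\PP_{\Sigma B}C$ is equivalent to $\alpha$.
\end{proposition}

\begin{proof}
By (M4) and Lemma~\ref{extend}, each such composite is null on $BS$. So it is null by
(M2). Put $Z=\PP_{\Sigma B}C$, with canonical map $\iota:X\to Z$. As $B\Gamma\pc$ is
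$\Sigma B$-null, we get $g:Z\to B\Gamma\pc$ with $g\iota\simeq\alpha$.

The space $Z$ is simply connected. Hence $Z\to Z\pc$ induces an equivalence on pointed mapping
spaces from any space with trivial reduced $\Z[1/p]$-homology \cite[Theorem 1.5]{Mil}. In particular
$Z\pc$ is $\Sigma B$-null. The map $X\to Z\pc$ is null on every map from $A$. By
Lemma~\ref{extend} its kernel contains the image of every fusion preserving
homomorphism, and so contains $Q$. By Proposition~\ref{quotient} this map factors through
$\alpha$. Lifting from $Z\pc$ to $Z$, we obtain $f:B\Gamma\pc\to Z$ with
$f\alpha\simeq\iota$.

Now $gf\alpha\simeq\alpha$, so $gf\simeq1$ by the injectivity of $\alpha^*$. Also
$fg\iota\simeq\iota$. Since $\Sigma B$ kills $\Sigma A$, we have $[\Sigma A,Z]_*=0$, and the
Puppe sequence shows that $fg$ and the identity agree on $C$. The universal property of
nullification gives $fg\simeq1$.
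\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{cha} and Theorem A, $\CW_AX$ is the fiber of $X\to\PP_{\Sigma^cB}C$. Let
$D$ be the fiber of $\PP_{\Sigma^cB}C\to\PP_{\Sigma B}C$. Proposition~\ref{base} yields a
fibration sequence
$$
\CW_AX\longrightarrow F\longrightarrow D .
$$
For $j\ge1$, the fiber of $\PP_{\Sigma^{j+1}B}C\to\PP_{\Sigma^jB}C$ is a GEM by
Theorem~\ref{gem}. It is $\Sigma^{j+1}B$-null and has $p$-torsion homotopy groups, so these
vanish above degree $j+1$. Therefore $\pi_iD=0$ for $i>c$. Consequently
$\pi_i\CW_AX\to\pi_iF$ is bijective for $i>c$ and injective for $i=c$. Being
$A$-cellular, $\CW_AX$ is $(c-1)$-connected.

It remains to find the image in degree $c$. Let $C'$ be the cofiber of the evaluation
$\bigvee A\to\CW_AX$. Theorem~\ref{cha}, applied to the $A$-cellular space $\CW_AX$, gives
$\PP_{\Sigma A}C'\simeq*$. As $\Sigma A$ is $c$-connected, $H_c(C';\Z)=0$. By the Hurewicz theorem,
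$\pi_c\CW_AX$ is generated by images of $\pi_cA$.

Finally, the null component of $\map_*(A,B\Gamma\pc)$ is contractible, and by
Proposition~\ref{base} it receives all of $\map_*(A,X)$. So $F\to X$ induces an
equivalence on $\map_*(A,-)$, and hence so does $\CW_AX\to F$. The image of
$\pi_c\CW_AX$ is therefore $H$.
\end{proof}

\begin{corollary}\label{criterion}
Under the hypotheses of Theorem B, the space $BG\pc$ is $BK\pc$-cellular if and only if
the following three conditions hold:
\begin{itemize}
\item[(1)] $Q=T$;
\item[(2)] $H_i(G;\F_p)=0$ for $0<i<c$;
\item[(3)] $H_c(BG\pc;\Z)$ is generated by the images of $H_c(BK\pc;\Z)$ under all maps
$BK\pc\to BG\pc$.
\end{itemize}
\end{corollary}

\begin{proof}
If $X$ is $A$-cellular, then $\alpha$ is null, because $\CW_AX\to X$ factors through $F$.
Restricting to $BT$ and using (M4) gives $Q=T$. When $Q=T$, the group $\Gamma$ has order prime
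to $p$ and $F=X$. Now apply Theorem B.
\end{proof}

\section{Examples}

At $p=2$ the admissible groups include $A_4$, $SL_2(2^n)$, $PSL_2(q)$ for
$q\equiv\pm3\pmod8$, the Janko group $J_1$ and the Ree groups ${}^2G_2(q)$. At an odd prime
$p$ they include the dihedral group of order $2p$, and $PSL_2(p)$ and $A_p$ for $p\ge5$. They also
include $SL_n(q)$ when $2\le n<p$ and $p$ divides $q-1$ exactly once, since the Weyl group
preserves a nonzero quadratic form.

\subsection{Symmetric groups}
Take $p=3$ and $K=\Sigma_3$, so that $c=3$. Let $G=\Sigma_n$ with $n\ge3$. Every element of
order $3$ is conjugate to its inverse, and such elements generate $T$. Thus $Q=T$. The mod $3$
homology of $\Sigma_n$ vanishes in degrees $1$ and $2$, and in degree $3$ it comes from
$\Sigma_3$. By Corollary~\ref{criterion}, every $(B\Sigma_n)^\wedge_3$ is
$(B\Sigma_3)^\wedge_3$-cellular.

\subsection{Simple groups at the prime $2$}
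Take $p=2$ and $K=A_4$, so that $c=2$. Let $G$ be a simple group containing $A_4$, other than
$U_3(2^n)$. Then $Q\neq1$. The groups $U_3(2^n)$ and $Sz(2^n)$ are the only simple groups with a
nontrivial strongly closed $2$-subgroup that is not Sylow (\cite{Foo}; see \cite[\S5.1]{FF}), and
$Sz(2^n)$ contains no $A_4$. So $Q=T$. Let $M$ be the $2$-part of the Schur multiplier of $G$.
Theorem B gives
$$
\CW_{(BA_4)^\wedge_2}(BG^\wedge_2)\simeq B\widetilde G^\wedge_2,
$$
where $\widetilde G$ is the perfect central extension of $G$ by $M/H$. For $G=A_n$, $n\geq5$, the
double cover does not split over $A_4$, so $H=M$. Hence $(BA_n)^\wedge_2$ is
$(BA_4)^\wedge_2$-cellular.

\subsection{A proper strongly closed subgroup}
Take $p=3$, $K=\Sigma_3$ and $G=PSL_2(19)$. Here $T$ is cyclic of order $9$, the subgroup $Q$ has
order $3$, and $N_G(Q)/Q\cong\Sigma_3$. By \cite{FF}, $F$ is the $B\Z/3$-cellularization of
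$BG^\wedge_3$. Both $BG^\wedge_3$ and $(B\Sigma_3)^\wedge_3$ are $2$-connected, and $\alpha$ is zero
on $H_3(-;\Z)$ because $\Z/9\to\Z/3$ is. So $\pi_2F\cong\Z/3$. The cellularizations with respect
to $B\Z/3$ and $(B\Sigma_3)^\wedge_3$ are therefore different, although their homotopy groups agree
above degree $3$.

\medskip

We do not know whether Theorem A holds for every finite group of order divisible by $p$. The
argument of Section~4.3 needs the terms $B_i\wedge B_j$ with $i+j=p$ to vanish, and this is not
available for $\Sigma_p$ when $p\ge5$. It also uses the first Bockstein, and so does not cover the
dihedral group of order $18$ at $p=3$. The simplest open case with nonabelian Sylow subgroups is
$SL_2(3)$ at $p=2$.

\begin{thebibliography}{BMMS}

\bibitem[Bal]{Bal} P.~Balmer, The spectrum of prime ideals in tensor triangulated categories,
{\em J. Reine Angew. Math.} 588 (2005), 149--168.

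\bibitem[Bou]{Bou} A.~K.~Bousfield, Localization and periodicity in unstable homotopy theory,
{\em J. Amer. Math. Soc.} 7 (1994), 831--873.

\bibitem[BL]{BL} C.~Broto and R.~Levi, On spaces of self-homotopy equivalences of $p$-completed
classifying spaces of finite groups and homotopy group extensions, {\em Topology} 41 (2002), 229--255.

\bibitem[BMMS]{BMMS} R.~Bruner, J.~P.~May, J.~McClure and M.~Steinberger, {\em $H_\infty$ ring spectra
and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[CCG]{CCG} G.~Carri\'on, N.~Castellana and A.~Gavira-Romero, Cellular approximations of fusion
systems, arXiv:1603.05050.

\bibitem[CF]{CF} N.~Castellana and R.~Flores, Homotopy idempotent functors on classifying spaces,
arXiv:1210.7772.

\bibitem[CFG]{CFG} N.~Castellana, R.~Flores and A.~Gavira-Romero, Cellular approximations of $p$-local
compact groups, arXiv:1706.04763.

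\bibitem[Cha]{Cha} W.~Chach\'olski, On the functors $CW_A$ and $P_A$, {\em Duke Math. J.} 84 (1996),
599--631.

\bibitem[DS]{DS} E.~Dror Farjoun and J.~H.~Smith, Homotopy localization nearly preserves fibrations,
{\em Topology} 34 (1995), 359--375.

\bibitem[Dwy]{Dwy} W.~G.~Dwyer, The centralizer decomposition of $BG$, in {\em Algebraic topology: new
trends in localization and periodicity}, Progr. Math. 136, Birkh\"auser, 1996, 167--184.

\bibitem[Far]{Far} E.~Dror Farjoun, {\em Cellular spaces, null spaces and homotopy localization},
Lecture Notes in Math. 1622, Springer, 1996.

\bibitem[Flo]{Flo} R.~J.~Flores, Nullification and cellularization of classifying spaces of finite groups,
{\em Trans. Amer. Math. Soc.} 359 (2007), 1791--1816.

\bibitem[FF]{FF} R.~J.~Flores and R.~M.~Foote, The cellular structure of the classifying spaces of finite
groups, arXiv:0809.4116.

\bibitem[FS]{FS} R.~J.~Flores and J.~Scherer, Cellularization of classifying spaces and fusion properties
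of finite groups, {\em J. Lond. Math. Soc.} 76 (2007), 41--56.

\bibitem[Foo]{Foo} R.~Foote, A characterization of finite groups containing a strongly closed
$2$-subgroup, {\em Comm. Algebra} 25 (1997), 593--606.

\bibitem[GS]{GS} G.~Gaudens and L.~Schwartz, Applications depuis $K(\Z/p,2)$ et une conjecture de N.~Kuhn,
{\em Ann. Inst. Fourier} 63 (2013), 763--772.

\bibitem[HK]{HK} J.~C.~Harris and N.~J.~Kuhn, Stable decompositions of classifying spaces of finite abelian
$p$-groups, {\em Math. Proc. Cambridge Philos. Soc.} 103 (1988), 427--449.

\bibitem[JMO]{JMO} S.~Jackowski, J.~McClure and B.~Oliver, Homotopy classification of self-maps of $BG$ via
$G$-actions, I and II, {\em Ann. of Math.} 135 (1992), 183--270.

\bibitem[May]{May} J.~P.~May, A general algebraic approach to Steenrod operations, in {\em The Steenrod
algebra and its applications}, Lecture Notes in Math. 168, Springer, 1970, 153--231.

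\bibitem[Mil]{Mil} H.~Miller, The Sullivan conjecture on maps from classifying spaces, {\em Ann. of Math.}
120 (1984), 39--87.

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, On topological cyclic homology, {\em Acta Math.} 221 (2018),
203--409.

\bibitem[Not]{Not} D.~Notbohm, Kernels of maps between classifying spaces, {\em Israel J. Math.} 87 (1994),
243--256.

\bibitem[Rob]{Rob} M.~Robalo, $K$-theory and the bridge from motives to noncommutative motives,
{\em Adv. Math.} 269 (2015), 399--550.

\end{thebibliography}
\end{document}
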